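\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathsf D}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Closest Refinement on Arbitrary Measurable Bipartite Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
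Chan proved that a closed bipartite relation between Polish spaces admits a refinement pair that is closest for all divergences satisfying the data-processing inequality, and characterized these pairs. We solve the closest refinement problem without closedness. For any measurable relation between arbitrary measurable spaces, we determine exactly which hockey-stick profiles dominate the profile of a refinement pair. The answer depends on two invariants, a level distribution and a set of defective levels. On standard Borel spaces this determines the optimal value for every data-processing divergence, extends Chan's characterization to all Borel relations, and shows that a universal closest pair exists precisely when the defective levels form a null set. We then identify virtual closedness as the necessary and sufficient condition for existence to persist under products with closed relations. Without products, the property of admitting universal closest pairs for all feasible side measures is $\mathbf\Pi^1_2$-complete.
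\end{abstract}

\section{Introduction}

A refinement pair on a bipartite relation consists of two measures on the relation, each reproducing one of two prescribed side measures. The main theorem of Chan~\cite[Theorem~1.1]{Chan} concerns closed relations between Polish spaces with nonempty neighborhoods. It states that some pair minimizes all data-processing divergences at once, and that such pairs are exactly those formed by a level-optimal maximin refinement and a proportional response. An example in~\cite[Appendix~A]{Chan} shows that attainment can fail on a nonclosed relation.

This leaves two questions. What is the solution of the closest refinement problem on a general relation? For which relations does a universal closest pair exist? We address both.

\subsection{The closest refinement problem}

Let $\Omega_0,\Omega_1$ be measurable spaces with finite nonzero measures $\nu_0,\nu_1$, and let $\E\subseteq\Omega_0\times\Omega_1$ be measurable. A \emph{plan} is a finite nonnegative measure $\sigma$ concentrated on $\E$. We write $\partial_0\sigma,\partial_1\sigma$ for its marginals and $|\cdot|$ for the total variation norm. A \emph{refinement from side $\iota$} is a plan $\pi_\iota$ with $\partial_\iota\pi_\iota=\nu_\iota$, and its other marginal is its \emph{payload}. The side measures are \emph{feasible} if a refinement pair $(\pi_0,\pi_1)$ exists. On standard Borel spaces, nonempty neighborhoods imply feasibility by measurable selection.

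A divergence $\D$ assigns an extended real number $\D(P\|Q)$ to two finite measures on a common space. It satisfies \emph{channel-DPI} if it cannot increase when the same Markov kernel is applied to both arguments. A refinement pair is \emph{universally closest} if it minimizes $\D(\pi_0\|\pi_1)$ for every such $\D$. The basic examples are the hockey-stick divergences
\[
 \HS_t(P\|Q):=\sup_A\,\bigl(P(A)-tQ(A)\bigr),\qquad t>0.
\]
We call the continuous function $t\mapsto\HS_t(P\|Q)$ the \emph{profile} of $(P,Q)$.

\subsection{Why a new invariant is needed}

Strict inequality, eventual equality of sequences and eventual domination are all nonclosed relations. For such relations it is not enough to know the infimum of each hockey-stick divergence. Consider $x<y$ and $x\le y$ on $(0,1)$ with Lebesgue side measures. The two relations have the same hockey-stick infima. However, the divergence that equals $0$ when $P=Q$ and $1$ otherwise satisfies channel-DPI, and its infimum is $1$ on the first relation and $0$ on the second. A complete solution must also record where the optimal profile can be attained.

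\subsection{Main results}

Section~\ref{sec:levels} associates with $(\E,\nu_0,\nu_1)$ a \emph{level function} $\ell:\Omega_0\sqcup\Omega_1\to[0,\infty]$, defined by one Hilbert space projection. Put
\[
 \kappa_\iota:=\ell_\#\nu_\iota,\qquad H_*(t):=\HS_t(\kappa_0\|\kappa_1).
\]
The same section defines the \emph{defect set} $S\subseteq(0,\infty)$, unique up to $\kappa_1$-null sets. Informally, it consists of the levels whose two sides can be matched approximately but not exactly.

\begin{theorem}[Feasible profiles]\label{thm:profiles}
Let $\E$ be a measurable relation between arbitrary measurable spaces, with feasible side measures. Let $H:(0,\infty)\to[0,\infty]$ be lower semicontinuous. There is a refinement pair with $\HS_t(\pi_0\|\pi_1)\le H(t)$ for all $t>0$ if and only if
\begin{equation}\label{eq:main}
 H\ge H_*\quad\text{and}\quad \kappa_1\bigl(S\cap\{H=H_*\}\bigr)=0.
\end{equation}
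\end{theorem}

Thus any positive continuous margin above $H_*$, however quickly it decays, can be met at all thresholds by a single pair. Every Borel set occurs as a defect set (Remark~\ref{rem:realize}).

\begin{theorem}[Universal closestness without closedness]\label{thm:universal}
Let $\E$ be a Borel relation between standard Borel spaces, with feasible side measures.
\begin{enumerate}[(a)]
\item For every $\D$ satisfying channel-DPI, the infimum of $\D(\pi_0\|\pi_1)$ over refinement pairs equals the infimum of $\D(P\|Q)$ over measures $P,Q$ on $[0,1]$, of masses $|\nu_0|,|\nu_1|$, whose profile satisfies \eqref{eq:main}.
\item For a refinement pair $(\pi_0,\pi_1)$, the following are equivalent:
\begin{enumerate}[(i)]
\item it is universally closest;
\item its profile is $H_*$;
\item $\pi_0$ is level-optimal maximin and $\pi_1$ is a proportional response to $\pi_0$;
\item $\pi_1$ is level-optimal maximin and $\pi_0$ is a proportional response to $\pi_1$.
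\end{enumerate}
\item A universal closest pair exists if and only if $\kappa_1(S)=0$.
\end{enumerate}
\end{theorem}

For closed relations, weak compactness gives $\kappa_1(S)=0$, and we recover Chan's theorem. The next result shows how far closedness can be weakened. Following~\cite{VZP}, call $\E$ \emph{virtually closed} for $(\nu_0,\nu_1)$ if its complement becomes a countable union of Borel rectangles after a null set is deleted from each side. The product $\E\otimes\F$ of two relations joins $(x,x')$ to $(y,y')$ when $(x,y)\in\E$ and $(x',y')\in\F$. Side measures for $\E\otimes\F$ \emph{lie over} $(\nu_0,\nu_1)$ if their projections to $\Omega_0,\Omega_1$ are absolutely continuous with respect to $\nu_0,\nu_1$.

\begin{theorem}[The optimal closedness hypothesis]\label{thm:virtual}
For a Borel relation $\E$ between standard Borel spaces, the following are equivalent:
\begin{enumerate}[(i)]
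\item $\E$ is virtually closed for $(\nu_0,\nu_1)$;
\item for every closed relation $\F$ between Polish spaces, $\E\otimes\F$ has a universal closest pair for all feasible side measures lying over $(\nu_0,\nu_1)$;
\item the same holds for the single relation $\F=\{(s,s')\in[0,1]^2:s\le s'\}$.
\end{enumerate}
\end{theorem}

One would like a similar description of the relations for which existence holds without taking products, and a cut criterion for an individual instance. There are complexity obstructions to both.

\begin{theorem}[Complexity of existence]\label{thm:complexity}
\leavevmode
\begin{enumerate}[(a)]
\item There is a Borel family of relations on $2^\N$ with countable sections, each feasible for fair-coin side measures, for which the set of parameters admitting a universal closest pair is complete analytic.
\item Let $Z$ be an uncountable standard Borel space. As $\E$ ranges over the Borel subsets of $2^\N\times Z\times Z$, the sets
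\[
 \{\alpha:\E_\alpha\text{ has a universal closest pair for all feasible side measures}\}
\]
are exactly the $\mathbf\Pi^1_2$ subsets of $2^\N$.
\end{enumerate}
\end{theorem}

By (a), nonexistence cannot always be certified by countably many cuts and weights subject to a Borel test, since it would then be an analytic property. By (b), existence for all side measures is not equivalent to any hypothesis asserting that there are countably many Borel sets or maps satisfying a coanalytic condition. Such hypotheses, which include closedness in some pair of compatible Polish topologies, are $\mathbf\Sigma^1_2$.

\subsection{Proof architecture}

In~\cite{Chan} the density structure is extracted from a minimizing refinement. Here there may be no minimizer, so we construct the levels on the dual side, by isotonic regression. Each set of finite positive levels then satisfies Hall's condition. The central step is that Hall's condition always yields a plan with one exact marginal and the other within a factor $1\pm\eps$. Its proof converges in total variation and needs no topology on the vertex spaces. Applying it on countably many intervals of levels gives Theorem~\ref{thm:profiles}.

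For Theorem~\ref{thm:virtual}, we use the order coordinate to force an exact plan onto the boundary of the relation. For Theorem~\ref{thm:complexity}(b), we construct a relation whose failures of attainment come only from measures absolutely continuous with respect to one fixed measure. All of them can be repaired by adding a relation whose nonemptiness encodes an analytic condition.

\subsection{Related work}

The finite theory is due to Chan and Xue~\cite{CX}, and its extension to closed Polish relations to Chan~\cite{Chan}. We take from~\cite{Chan} the notions of level-optimal maximin and proportional response, and the reductions to payloads and to hockey-stick divergences. Our level function is a conditional expectation given a $\sigma$-lattice in the sense of Brunk~\cite{Brunk}. In finite problems, the connection between density levels and quadratic minimization goes back to Fujishige~\cite{Fuj}.

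Hall's condition gives an exact coupling on closed sets by Strassen~\cite{Str}, and on virtually closed sets by Vershik, Zatitskiy and Petrov~\cite[Theorem~12]{VZP}. The new part of Theorem~\ref{thm:virtual} is therefore necessity. Virtually closed sets are also known as $\omega$-closed sets~\cite{EKS}. On general Borel sets, Kellerer's duality~\cite{Kel} gives approximate couplings with an additive loss of mass. Exact couplings on nonclosed equivalence relations were studied by Tsirelson~\cite[Section~5]{Tsi} and Jaffe~\cite{Jaf}, and eventual domination by Jaffe and Raban~\cite{JR}.

The principle that slack makes successive augmentations summable is due to Lyons and Nazarov~\cite{LN}; see~\cite{BBW} for recent work on matchings in locally finite Borel graphs. Proposition~\ref{prop:slack} is a fractional counterpart for arbitrary relations. The use of projective completeness to exclude a structure theorem follows Todor\v cevi\'c and Vidny\'anszky~\cite{TV}. The idea of singling out one measure class was suggested by the study of measure successors by Conley and Miller~\cite{CM}. Our construction uses the strong convergence theorem of Bordenave and Collins~\cite{BC}.

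\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:levels} constructs the two invariants, and Section~\ref{sec:slack} proves the transport result with slack. Theorems~\ref{thm:profiles} and~\ref{thm:universal} are proved in Section~\ref{sec:profiles}, Theorem~\ref{thm:virtual} in Section~\ref{sec:virtual}, and Theorem~\ref{thm:complexity} in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

Measurable spaces are arbitrary unless stated otherwise. Standard results of descriptive set theory are used as they appear in~\cite{Kec}.

\subsection{Hall Pairs and Cuts}

A \emph{subplan} for a pair $(a,b)$ of finite measures is a plan with $\partial_0\sigma\le a$ and $\partial_1\sigma\le b$. Any plan $\sigma$ can be \emph{trimmed} to the subplan
\[
 \frac{d(\partial_0\sigma\wedge a)}{d\partial_0\sigma}(x)\,
 \frac{d(\partial_1\sigma\wedge b)}{d\partial_1\sigma}(y)\,\sigma .
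\]
Trimming loses mass at most $|\partial_0\sigma-a|+|\partial_1\sigma-b|$. The result is nonzero if $\sigma\neq0$, $\partial_0\sigma\ll a$ and $\partial_1\sigma\ll b$.

\begin{definition}[Hall pairs]
The pair $(a,b)$ is \emph{exact} if it is the pair of marginals of a plan. It is a \emph{Hall pair} if it is a total variation limit of exact pairs. The relation has the \emph{Strassen property} if every Hall pair is exact.
\end{definition}

By trimming, $(a,b)$ is a Hall pair if and only if it has subplans $\sigma_j$ with $|\sigma_j|\to|a|=|b|$. On Polish spaces such a sequence is tight, so a subsequence converges weakly to a coupling of $a$ and $b$ concentrated on $\overline\E$. In particular, closed relations have the Strassen property. The subsequence also converges on every Borel rectangle, as one sees by approximating indicators by continuous functions in $L^1(a)$ and $L^1(b)$.

A plan is \emph{regular} if its marginals are absolutely continuous with respect to $\nu_0,\nu_1$. A pair of measurable sets $A\subseteq\Omega_0$, $B\subseteq\Omega_1$ is a \emph{cut} if no regular plan charges $A\times B^c$.

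\begin{lemma}[Cut criterion]\label{lem:cut}
Suppose that $a\ll\nu_0$, $b\ll\nu_1$, $|a|=|b|$, and $a(A)\le b(B)$ for every cut $(A,B)$. Then $(a,b)$ is a Hall pair.
\end{lemma}

\begin{proof}
The marginal pairs of regular plans form a convex cone in $L^1(\nu_0)\times L^1(\nu_1)$. If $(a,b)$ is outside its closure, Hahn--Banach gives bounded $f,g$ with $\int f\,da>\int g\,db$ and $\int(f(x)-g(y))\,d\sigma\le0$ for all regular $\sigma$. Restrictions of regular plans are regular, so no regular plan charges $\{f(x)>g(y)\}$. Hence $(\{f>s\},\{g>s\})$ is a cut for each real $s$. Integrating the cut inequalities in $s$ and using $|a|=|b|$ gives $\int f\,da\le\int g\,db$, a contradiction.
\end{proof}

We shall twice use \emph{exhaustion}. One repeatedly removes from a finite measure, or a pair of finite measures, an admissible piece having at least half the supremal available mass. The removed masses tend to zero, so the final remainder contains no nonzero admissible piece.

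\subsection{Maximin Refinements and Proportional Response}

Let $\pi_0$ be a refinement with payload $P=r\nu_1+P^\perp$, where $P^\perp\perp\nu_1$. Then
\[
 \HS_t(P\|\nu_1)=|P^\perp|+\int(r-t)_+\,d\nu_1=|\nu_0|-\int(r\wedge t)\,d\nu_1 .
\]
Let $\Fit(t)$ be the supremum of the masses of subplans for $(\nu_0,t\nu_1)$. The refinement $\pi_0$ is \emph{level-optimal maximin} if $\int(r\wedge t)\,d\nu_1=\Fit(t)$ for all $t>0$.

Write $\nu_1=gP+\nu_1^\perp$ with $\nu_1^\perp\perp P$. A \emph{proportional response} to $\pi_0$ is a plan $g(y)\pi_0+\eta$, where $\eta$ is a plan with $\partial_1\eta=\nu_1^\perp$. On standard Borel spaces this is the definition in~\cite{Chan}. For feasible side measures a response exists: take for $\eta$ a suitable restriction of any refinement from side $1$. Every refinement pair satisfies
\begin{equation}\label{eq:response}
 \HS_t(\pi_0\|\pi_1)\ge\HS_t(P\|\nu_1),\quad\text{with equality if $\pi_1$ is a proportional response.}
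\end{equation}
The inequality follows by projection. For a response, $\eta\perp\pi_0$, and both sides equal $\int(1-tg)_+\,dP$.

\subsection{Two Classical Results}

Both of the following statements concern standard Borel spaces.

\begin{fact}[Blackwell~\cite{Bla}; see {\cite[Section~3.2]{Chan}}]\label{fact:blackwell}
Suppose that $|P|=|P'|>0$, $|Q|=|Q'|>0$, and $\HS_t(P'\|Q')\le\HS_t(P\|Q)$ for all $t>0$. Then one Markov kernel sends $P$ to $P'$ and $Q$ to $Q'$.
\end{fact}

A set is \emph{marginally null} for $(a,b)$ if it is contained in $(N_0\times\Omega_1)\cup(\Omega_0\times N_1)$ with $a(N_0)=b(N_1)=0$.

\begin{fact}[Kellerer~\cite{Kel}; see {\cite[Section~5.1]{Chan}}]\label{fact:kellerer}
A Borel set that is not marginally null for $(a,b)$ carries a nonzero measure with marginals at most $a$ and $b$.
\end{fact}

\section{Canonical Levels and the Defect Set}\label{sec:levels}

This section constructs the density decomposition without reference to an optimal refinement. Give $\Omega:=\Omega_0\sqcup\Omega_1$ the measure $\nu:=\nu_0\oplus\nu_1$, and set
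\[
 \C:=\{f\in L^2(\nu): f(x)\le f(y)\ \ \sigma\text{-a.e., for every regular plan }\sigma\}.
\]
This convex cone is closed, since convergence in $L^2$ gives almost everywhere convergence along a subsequence. It is stable under maxima, minima and nondecreasing Lipschitz maps. Its indicator functions correspond to the cuts.

\begin{definition}[Level function]
Let $p$ be the metric projection of $\one_{\Omega_0}$ onto $\C$. Truncation shows that $0\le p\le1$. The \emph{level function} is $\ell:=p/(1-p)\in[0,\infty]$. For Borel $I\subseteq[0,\infty]$ put $X_I:=\Omega_0\cap\ell^{-1}(I)$ and $Y_I:=\Omega_1\cap\ell^{-1}(I)$. For $I\subseteq(0,\infty)$ put
\[
 a_I:=\nu_0|_{X_I},\qquad b_I:=\ell\,\nu_1|_{Y_I}.
\]
\end{definition}

\begin{lemma}[Balance of the levels]\label{lem:levels}
One has $\kappa_1(\{\infty\})=0$ and $\kappa_0(ds)=s\,\kappa_1(ds)$ on $[0,\infty)$. For every Borel $I\subseteq(0,\infty)$, the pair $(a_I,b_I)$ is a Hall pair.
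\end{lemma}

\begin{proof}
If $f\in\C$ and $\varphi$ is Lipschitz, then $p+\eps f$ and $p\pm\eps\varphi(p)$ lie in $\C$ for small $\eps>0$. Minimality gives
\begin{equation}\label{eq:projection}
 \int(\one_{\Omega_0}-p)f\,d\nu\le0,\qquad \int(\one_{\Omega_0}-p)\varphi(p)\,d\nu=0.
\end{equation}
The equality extends to bounded Borel $\varphi$. It says that $(1-s)\,p_\#\nu_0(ds)=s\,p_\#\nu_1(ds)$. This proves the first assertion and gives $|a_I|=|b_I|$.

Let $(A,B)$ be a cut and $U:=A\sqcup B$. For $0\le s<s'\le1$, the indicator of $(U\cap\{p>s\})\cup\{p>s'\}$ belongs to $\C$. By \eqref{eq:projection},
\[
 \int_{U\cap\{s<p\le s'\}}(\one_{\Omega_0}-p)\,d\nu\le0 .
\]
Thus the image under $p$ of the signed measure $\one_U(\one_{\Omega_0}-p)\nu$ is nonpositive on $(0,1]$. Integrating $\one_I(s/(1-s))/(1-s)$ against it over $(0,1)$ gives $a_I(A)-b_I(B)\le0$. Lemma~\ref{lem:cut} applies.
\end{proof}

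Consequently
\begin{equation}\label{eq:Hstar}
 H_*(t)=\nu_0(X_{\{\infty\}})+\int(\ell-t)_+\,d\nu_1=\nu_0(X_I)-t\nu_1(Y_I)
\end{equation}
for both $I=(t,\infty]$ and $I=[t,\infty]$.

Call a Borel set $I\subseteq(0,\infty)$ \emph{exact} if $(a_I,b_I)$ is exact. A plan with these marginals is regular, so $p(x)\le p(y)$ almost everywhere. The two sides have the same distribution, so equality holds. By restriction, Borel subsets of exact sets are therefore exact. Adding plans over disjoint sets shows that countable unions of exact sets are exact, and $\kappa_1$-null sets are trivially exact.

\begin{definition}[Defect set]
Choose an exact set of maximal $\kappa_1$-measure. Its complement in $(0,\infty)$ is the \emph{defect set} $S$. Thus $I$ is exact if and only if $\kappa_1(I\cap S)=0$.
\end{definition}

\begin{remark}[All defect sets occur]\label{rem:realize}
Let $\kappa$ be a finite nonzero measure on $(0,\infty)$ with finite first moment, and let $S_0\subseteq(0,\infty)$ be Borel. On $(0,\infty)\times(0,1)$ take $\nu_1=\kappa\otimes\mathrm{Leb}$ and $\nu_0=s\nu_1$. Join $(s,u)$ to $(s,v)$ if $u<v$, and also if $u=v$ and $s\notin S_0$. The function $p=s/(1+s)$ lies in $\C$, and small shifts in $u$ show that $(p\nu_1,p\nu_1)$ is a Hall pair. Hence $\int(\one_{\Omega_0}-p)f\,d\nu\le0$ on $\C$, with equality at $f=p$. So $p$ is the projection and $\kappa_1=\kappa$. Comparing the means of $u$ and $v$ shows that $S=S_0$ modulo $\kappa$.
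\end{remark}

\section{Transport with Multiplicative Slack}\label{sec:slack}

A subplan for a Hall pair may leave a small amount of mass unshipped. Shipping this mass arbitrarily could create a singular or unbounded payload. The next result ships all of it while keeping pointwise control.

\begin{proposition}[Hall's condition with slack]\label{prop:slack}
For every Hall pair $(a,b)$ and every $0<\eps<1$, there is a plan $\pi$ with
\[
 \partial_0\pi=a,\qquad (1-\eps)b\le\partial_1\pi\le(1+\eps)b .
\]
\end{proposition}

\begin{proof}
Fix $0<q<1$ and put $c:=b/q$. We first show that, for every subplan $\sigma$ for $(a,c)$, there is a plan $\pi$ with
\begin{equation}\label{eq:complete}
 \partial_0\pi=a,\qquad\partial_1\sigma\le\partial_1\pi\le c .
\end{equation}

\paragraph{One augmentation.}
Write $a-\partial_0\sigma=h_0a$ and $\delta:=|a|-|\sigma|$. Let $\tau$ be any subplan for $(a,b)$. Define positive operators $K:L^\infty(a)\to L^\infty(c)$ and $L:L^\infty(c)\to L^\infty(a)$ by
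\[
 (Kh)\,c=\partial_1(h(x)\tau),\qquad (Lk)\,a=\partial_0(k(y)\sigma).
\]
Then $K1\le q$ and $L1=1-h_0$. Neither operator increases the integral of a nonnegative function. Hence $h_n:=(LK)^nh_0$ satisfies $0\le h_n\le q^n$ and $\int h_n\,da\le\delta$.

Put $h:=\sum_{n\ge0}h_n$ and $k:=Kh$, so that $h=h_0+Lk$. The map $f\mapsto h_0+LKf$ preserves the bounds $0\le f\le1$. By induction on the partial sums, $h\le1$, and therefore $k\le q$. Thus
\[
 \sigma':=(1-k(y))\,\sigma+h(x)\,\tau
\]
is a plan. Its marginals are
\[
 \partial_0\sigma'=(1-h)a+h\,\partial_0\tau,\qquad
 \partial_1\sigma'=(1-k)\,\partial_1\sigma+kc .
\]
So $\sigma'$ is a subplan for $(a,c)$ with $|\sigma'|\ge|\tau|$ and $\partial_1\sigma'\ge\partial_1\sigma$. Moreover,
\begin{equation}\label{eq:move}
 |\sigma'-\sigma|\le2\int h\,da\le2\sum_{n\ge0}\min(\delta,q^n|a|)\le\frac{2\sqrt{\delta|a|}}{1-\sqrt q}.
\end{equation}

\paragraph{Iteration.}
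The bound \eqref{eq:move} does not depend on $\tau$. Repeat the augmentation, using at step $j$ a subplan $\tau$ of mass at least $|a|-4^{-j}$. The increments are summable in total variation, and the limit satisfies \eqref{eq:complete}.

\paragraph{The two-sided bound.}
Apply \eqref{eq:complete} with the sides exchanged, $q=1-\eps$ and $\sigma=0$, and multiply the result by $1-\eps$. This gives a plan $\sigma$ with $\partial_0\sigma\le a$ and $\partial_1\sigma=(1-\eps)b$. Now apply \eqref{eq:complete} to this plan with $q=1/(1+\eps)$.
\end{proof}

\section{Feasible Profiles and Universal Closest Pairs}\label{sec:profiles}

We now combine the level decomposition with Proposition~\ref{prop:slack}. By \eqref{eq:response}, it suffices to prove Theorem~\ref{thm:profiles} for the profiles of $(\partial_1\pi,\nu_1)$, where $\pi$ is a refinement from side $0$.

\subsection{The profile theorem}

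\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Let $\pi$ be a refinement with payload $P=r\nu_1+P^\perp$. Redefine $\ell$ to be $\infty$ on a $\nu_1$-null set carrying $P^\perp$. The part of $\pi$ that avoids this set is regular. Hence $\ell(x)\le\ell(y)$ holds $\pi$-a.e. In particular, every refinement sends $X_{\{\infty\}}$ into a $\nu_1$-null set.

\paragraph{The excess over $H_*$.}
For $I=(t,\infty]$ or $I=[t,\infty]$ we have $P(Y_I)=\nu_0(X_I)+\pi(X_I^c\times Y_I)$. Together with \eqref{eq:Hstar}, this gives
\begin{equation}\label{eq:excess}
 \HS_t(P\|\nu_1)-H_*(t)=\pi(X_I^c\times Y_I)+\int_{Y_I}(t-r)_+\,d\nu_1+\int_{Y_I^c}(r-t)_+\,d\nu_1 .
\end{equation}
Thus every profile is at least $H_*$.

\paragraph{Necessity.}
Let $Z$ be the relatively closed set of $t>0$ at which \eqref{eq:excess} vanishes. It suffices to prove that $Z$ is exact. Choose a countable $D\subseteq Z$ such that each point of $Z\setminus D$ is a limit of points of $D$ from both sides. This is possible because only countably many points of $Z$ are isolated from one side.

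Apply \eqref{eq:excess} for all $t\in D$ and both choices of $I$. The first term shows that, $\pi$-a.e., if $\ell(x)<\ell(y)$ then $[\ell(x),\ell(y)]$ misses $D$, and hence misses $Z$. So $x\in X_Z$ if and only if $y\in Y_Z$, $\pi$-a.e. The other terms show that, $\nu_1$-a.e.\ and for all $t\in D$, $\ell\ge t$ implies $r\ge t$, and $\ell\le t$ implies $r\le t$. So $r=\ell$ a.e.\ on $Y_Z$. The restriction of $\pi$ to $X_Z\times Y_Z$ therefore has marginals $(a_Z,b_Z)$.

\paragraph{Sufficiency.}
Assume \eqref{eq:main}. Then $Z:=\{H=H_*\}$ is exact and $U:=\{H>H_*\}$ is open. Partition $U$ into countably many intervals $I_j$, $j\ge1$, each with compact closure in $U$. Choose compact intervals $J_j\subseteq U$ containing $\overline{I_j}$ in their interiors. By lower semicontinuity, $\inf_{J_j}(H-H_*)>0$. Choose $\eps_j\in(0,1)$ so small that
\[
 [(1-\eps_j)s,(1+\eps_j)s]\subseteq J_j\quad(s\in I_j),\qquad
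 \eps_j|b_{I_j}|\le2^{-j}\inf_{J_j}(H-H_*).
\]
Let $\pi$ be the sum of a plan with marginals $(a_Z,b_Z)$, the plans given by Proposition~\ref{prop:slack} for $(a_{I_j},b_{I_j})$ and $\eps_j$, and the restriction to $X_{\{\infty\}}\times\Omega_1$ of any refinement from side $0$. Since $\nu_0(X_{\{0\}})=0$, this is a refinement.

Its payload $P$ has singular mass $\nu_0(X_{\{\infty\}})$. Its density $r$ equals $\ell$ a.e.\ outside $Y_U$. On $Y_{I_j}$ we have $|r-\ell|\le\eps_j\ell$, and $r$ and $\ell$ have the same integral. By \eqref{eq:Hstar},
\[
 \HS_t(P\|\nu_1)-H_*(t)=\sum_j\int_{Y_{I_j}}\bigl[(r-t)_+-(\ell-t)_+\bigr]\,d\nu_1 .
\]
If $t\notin J_j$, then $s\mapsto(s-t)_+$ is affine on $J_j$, and the $j$th term is zero. If $t\in J_j$, that term is at most $\eps_j|b_{I_j}|\le2^{-j}(H(t)-H_*(t))$. Summing gives $\HS_t(P\|\nu_1)\le H(t)$.
\end{proof}

\subsection{Universal closestness}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
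The profile of a refinement pair satisfies \eqref{eq:main}. A Borel injection into $[0,1]$ preserves this profile and does not increase $\D$. Conversely, if $(P,Q)$ is as in (a), then Theorem~\ref{thm:profiles} and Fact~\ref{fact:blackwell} give a Markov kernel sending it to a refinement pair. This proves (a).

\paragraph{Equivalence of (i) and (ii).}
Taking $H=H_*+\eps$ in Theorem~\ref{thm:profiles} shows that the infimum of $\HS_t$ over refinement pairs is $H_*(t)$. Since $\HS_t$ satisfies channel-DPI, (i) implies (ii). The converse is Fact~\ref{fact:blackwell}. Part (c) now follows by taking $H=H_*$.

\paragraph{Equivalence of (ii) and (iii).}
A subplan for $(\nu_0,t\nu_1)$ is regular, so its mass is at most $\nu_0(X_{[0,t]})+t\nu_1(Y_{(t,\infty]})=|\nu_0|-H_*(t)$. Trimming a refinement with payload $P$ gives such a subplan of mass $|\nu_0|-\HS_t(P\|\nu_1)$. Hence $\Fit(t)=|\nu_0|-H_*(t)$. Thus $\pi_0$ is level-optimal maximin exactly when $(P,\nu_1)$ has profile $H_*$, where $P=\partial_1\pi_0$. By \eqref{eq:response}, (iii) implies (ii).

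Assume (ii). By \eqref{eq:response} and \eqref{eq:excess}, $(P,\nu_1)$ also has profile $H_*$, so $\pi_0$ is level-optimal maximin. Put $m:=\pi_0+\pi_1$, $v:=d\pi_0/dm$ and $u:=dP/d(P+\nu_1)$. Then $u(y)$ is the conditional expectation of $v$ given $y$. With $s=t/(1+t)$, equality of the two profiles reads
\[
 \int(v-s)_+\,dm=\int(u(y)-s)_+\,dm,\qquad 0<s<1.
\]
Integration in $s$ gives $\int v^2\,dm=\int u(y)^2\,dm$, so $v=u(y)$ a.e. On $\{u(y)>0\}$ we therefore have $\pi_1=\frac{1-u(y)}{u(y)}\pi_0=g(y)\pi_0$. The rest of $\pi_1$ has second marginal $\nu_1|_{\{u=0\}}=\nu_1^\perp$. This proves (iii).

Finally, (i) is symmetric in the two sides, because reversing the arguments of a divergence preserves channel-DPI. Hence (iv) is equivalent to it as well.
\end{proof}

\subsection{Convex objectives}

For a convex integrand $\vartheta$, write $\D_\vartheta(rQ+P^\perp\|Q):=\int\vartheta(r)\,dQ+\vartheta'_\infty|P^\perp|$, where $\vartheta'_\infty$ is the recession slope. The profile theorem gives the optimal value and decides attainment for each such objective separately.

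\begin{corollary}[Value and attainment]
In the setting of Theorem~\ref{thm:profiles}, let $\vartheta:[0,\infty)\to\mathbb R\cup\{+\infty\}$ be convex, lower semicontinuous, and finite on $(0,\infty)$. Let $\vartheta''$ be its second derivative, as a measure on $(0,\infty)$. Then
\[
 \inf\D_\vartheta(\pi_0\|\pi_1)=\D_\vartheta(\kappa_0\|\kappa_1).
\]
If this value is finite, it is attained if and only if $\kappa_1(S\cap\operatorname{supp}\vartheta'')=0$.
\end{corollary}

\begin{proof}
Up to an affine function, $\vartheta(s)=\int_{(0,1)}(t-s)_+\,\vartheta''(dt)+\int_{[1,\infty)}(s-t)_+\,\vartheta''(dt)$. Since $|\pi_\iota|=|\kappa_\iota|$, Tonelli's theorem gives
\[
 \D_\vartheta(\pi_0\|\pi_1)=\D_\vartheta(\kappa_0\|\kappa_1)+\int\bigl(\HS_t(\pi_0\|\pi_1)-H_*(t)\bigr)\,\vartheta''(dt).
\]
For the value, apply Theorem~\ref{thm:profiles} to $H_*+f$, where $f>0$ is continuous and $\int f\,d\vartheta''$ is small. A finite value is attained exactly when the profile equals $H_*$ on $\operatorname{supp}\vartheta''$. Apply the theorem with $H=H_*$ on this set and $H=\infty$ elsewhere.
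\end{proof}

\section{Virtual Closedness as the Optimal Hypothesis}\label{sec:virtual}

From now on all spaces are standard Borel and all relations are Borel. We first restate existence in terms of Hall pairs.

\begin{proposition}[Existence and the Strassen property]\label{prop:strassen}
A nonzero Hall pair, taken as side measures, is feasible, and it admits a universal closest pair if and only if it is exact. A relation admits universal closest pairs for all feasible side measures if and only if it has the Strassen property.
\end{proposition}

\begin{proof}
For a Hall pair, Proposition~\ref{prop:slack} gives feasibility and, with \eqref{eq:response}, shows that the infimum of $\HS_1$ is zero. Since the masses agree, a universal closest pair must have $\pi_0=\pi_1$, so the Hall pair is exact. Conversely, a pair with $\pi_0=\pi_1$ has the least profile possible for its masses and is universally closest by Fact~\ref{fact:blackwell}. It remains to note that the Strassen property makes $(0,\infty)$ exact for any side measures, by Lemma~\ref{lem:levels}, so that Theorem~\ref{thm:universal}(c) applies.
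\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Assume (i). The complement of a closed $\F$ is a countable union of open rectangles, so $\E\otimes\F$ is virtually closed for any side measures lying over $(\nu_0,\nu_1)$. Delete the exceptional null sets and choose compatible Polish topologies in which the sides of all the rectangles are open~\cite[13.1, 13.3]{Kec}. The relation is then closed, so $(0,\infty)$ is exact. This gives (ii), and (ii) trivially implies (iii).

Suppose now that (i) fails. We construct a Hall pair that violates (iii).

\paragraph{A measure on the boundary.}
Call a Borel rectangle \emph{null} if no regular plan on $\E$ charges it. The measure algebras are separable, so there are null rectangles $A_n\times B_n$ that are dense among all null rectangles for the distance $\nu_0(A\triangle A')+\nu_1(B\triangle B')$. Let $W$ be their union. Approximating with summable errors and applying Borel--Cantelli shows that each null rectangle is contained in $W$ up to a marginally null set.

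By Fact~\ref{fact:kellerer}, $\E\cap W$ is marginally null. Since (i) fails, $(\E\cup W)^c$ is not marginally null. It therefore carries a measure $\gamma\ne0$ with marginals at most $\nu_0,\nu_1$. This measure vanishes on $\E$ and on every null rectangle.

\paragraph{Edges inside every positive set.}
Let $Z:=\Omega_0\times\Omega_1$. For $z=(x,y)$ and $z'=(x',y')$, write $z\to z'$ if $(x,y')\in\E$. We claim that, whenever $\gamma(C)>0$, the relation $\to$ carries a nonzero subplan for $(\gamma|_C,\gamma|_C)$.

Let $a,b$ be the marginals of $\gamma|_C$. The rectangle $\{da/d\nu_0>0\}\times\{db/d\nu_1>0\}$ has positive $\gamma$-measure, so it is not null. Restricting a regular plan to it and trimming gives a nonzero subplan $\sigma$ on $\E$ for $(a,b)$. Draw $(x,y')$ from $\sigma$. Then draw $z$ from $\gamma|_C$ conditioned on first coordinate $x$, and $z'$ from $\gamma|_C$ conditioned on second coordinate $y'$. The resulting measure proves the claim.

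\paragraph{Choosing an orientation.}
Let $w:Z\to[0,1]$ be a Borel injection, and set
\[
 \R:=\{(z,z'):z\to z',\ w(z)\le w(z')\}.
\]
We may assume that the claim holds for $\R$ as well. Indeed, if it fails for some $C$, then the subplans given by the claim for subsets of $C$ are concentrated on $\{w(z)>w(z')\}$. In that case replace $\gamma$ by $\gamma|_C$ and $w$ by $1-w$.

Every cut $(A,B)$ of $\R$ for the side measures $(\gamma,\gamma)$ now satisfies $\gamma(A\setminus B)=0$. By Lemma~\ref{lem:cut}, $(\gamma,\gamma)$ is a Hall pair for $\R$.

\paragraph{Failure of exactness.}
Let $\tilde a,\tilde b$ be the images of $\gamma$ under $z\mapsto(x,w(z))$ and $z\mapsto(y,w(z))$. They form a Hall pair for $\E\otimes{\le}$ lying over $(\nu_0,\nu_1)$. Suppose that a plan has these marginals, and write its coordinates as $((x,s),(y,s'))$. Since $s\le s'$ and the two have the same distribution, $s=s'$ a.e. The marginal conditions then force $(x,y)=w^{-1}(s)$. So $(x,y)$ has distribution $\gamma$ and lies in $\E$, contradicting $\gamma(\E)=0$. By Proposition~\ref{prop:strassen}, (iii) fails.
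\end{proof}

\section{The Complexity of Existence}\label{sec:complexity}

By Proposition~\ref{prop:strassen}, both parts of Theorem~\ref{thm:complexity} can be proved as statements about exactness of Hall pairs.

\subsection{Fixed side measures}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(a)]
For a linear order $\prec$ on $\N$, let $\E_\prec$ consist of the pairs $x,y\in2^\N$ that differ on a finite nonempty set and satisfy $x_i<y_i$ at its $\prec$-least element $i$. Let $\lambda$ be fair-coin measure. Binary addition of $1$ on $n$ chosen coordinates, with $\prec$-smaller coordinates more significant, gives a subplan of mass $1-2^{-n}$. Thus $(\lambda,\lambda)$ is always a Hall pair.

If there is a sequence $i_1\succ i_2\succ\cdots$, the odometer on these coordinates, with $i_1$ least significant, preserves $\lambda$ and has its graph a.e.\ in $\E_\prec$. So the pair is exact.

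Suppose that $\prec$ is a well-order and that a plan has both marginals $\lambda$. If $x_j=y_j$ a.e.\ for all $j\prec i$, then $x_i\le y_i$ a.e., and equality of the means gives $x_i=y_i$ a.e. By transfinite induction $x=y$ a.e., which is impossible. Hence a universal closest pair exists exactly when $\prec$ is not a well-order. This is a complete analytic condition~\cite[27.12]{Kec}.
\end{proof}

\subsection{Operations on the Strassen property}

A relation $\F$ is \emph{difunctional} if $(x,y),(x',y),(x',y')\in\F$ implies $(x,y')\in\F$. Part (i) below follows the exhaustion argument of~\cite[Lemma~5.8]{Tsi}.

\begin{lemma}[Difunctional relations, unions and sums]\label{lem:operations}
\leavevmode
\begin{enumerate}[(i)]
\item Every difunctional relation has the Strassen property.
\item A Hall pair for $\R\cup\F$ is the sum of a Hall pair for $\R$ and a Hall pair for $\F$.
\item For a Borel family $(\E_z)$, the sum $\{((z,x),(z,y)):(x,y)\in\E_z\}$ has the Strassen property if and only if every $\E_z$ does.
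\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $(a,b)$ be a Hall pair, with subplans $\sigma_j$ satisfying $|\sigma_j|\to|a|$.

(i) Exhaustion gives a subplan whose remainder $(a',b')$ has no nonzero subplan. By Fact~\ref{fact:kellerer}, there are Borel sets $A,B$ carrying $a',b'$ with no edge between them. Let $B'$ be the neighborhood of $A$, and $A'$ the neighborhood of $B'$. These sets are analytic, hence universally measurable. By difunctionality, an edge starts in $A'$ if and only if it ends in $B'$. No edge starts in $A\setminus A'$. The resulting identities for exact pairs pass to total variation limits and to differences. Hence $a'(A)\le a'(A')=b'(B')=0$, and the remainder vanishes.

(ii) The marginals of $\sigma_j|_\R$ have densities in $[0,1]$ with respect to $a$ and $b$. Along a subsequence these converge weakly in $L^2$. By Mazur's lemma, convex combinations of tails converge in norm. The limit is a Hall pair for $\R$, and the same combinations of $\sigma_j|_{\F\setminus\R}$ show that its complement in $(a,b)$ is a Hall pair for $\F$.

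(iii) Necessity follows by using measures on one fiber. For sufficiency, note that $a$ and $b$ have a common $z$-marginal $\zeta$. Disintegrate $a,b,\sigma_j$ over $\zeta$. For a.e.\ $z$, the measures $\sigma_{j,z}$ are subplans on $\E_z$ for the probabilities $(a_z,b_z)$, and $\sup_j|\sigma_{j,z}|=1$. So $(a_z,b_z)$ is exact. The condition that a measure be a plan on $\E_z$ with these marginals is jointly Borel. Select such plans by the Jankov--von Neumann theorem and integrate over $\zeta$.
\end{proof}

\subsection{A relation whose defects are absolutely continuous}

We use the following form of strong convergence. Here $\ell^2_0(V)$ is the space of functions with sum zero on a finite set $V$.

\begin{fact}[Bordenave--Collins {\cite[Theorem~2]{BC}}]\label{fact:BC}
Fix $r\times r$ matrices $M_1,\dots,M_k$. Let $U_1,\dots,U_k$ be the operators on $\ell^2_0(V)$ induced by independent uniform permutations of $V$. As $|V|\to\infty$, the norm of $\sum_n(M_n\otimes U_n+M_n^*\otimes U_n^*)$ converges in probability to its \emph{free norm}, obtained by replacing the $U_n$ by the generators of the free group $\mathbb F_k$ in its regular representation.
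\end{fact}

\begin{lemma}[Absolutely continuous defects]\label{lem:rigid}
There are a compact metrizable space $X$, a nonatomic probability $\lambda$ on $X$, and a Borel relation $\R$ on $X$ such that:
\begin{enumerate}[(i)]
\item $(\lambda,\lambda)$ is a Hall pair that is not exact;
\item every Hall pair is the sum of an exact pair and a pair $(m,m)$ with $m\ll\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recursively choose finite ordered sets $V_k$, $k\ge1$, and fixed-point-free permutations $\tau_{1,k},\dots,\tau_{k,k}$ of $V_k$. We require that the norm in Fact~\ref{fact:BC} exceed the free norm by at most $1/k$ for all matrices of size $|V_1|\cdots|V_{k-1}|$ and norm at most $1$. By a finite net argument, random permutations meet this requirement with probability tending to $1$. They have no fixed points with probability tending to $e^{-k}$, so the choice is possible.

Let $X:=\prod_kV_k$, with the uniform product measure $\lambda$ and the lexicographic order. For $n\ge1$ define
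\[
 (T_nx)_k:=\begin{cases}x_k,&k<n,\\ \tau_{n,k}(x_k),&k\ge n,\end{cases}\qquad T_{-n}:=T_n^{-1},
\]
and set $\R:=\{(x,T_ix):i\neq0,\ x<T_ix\}$. Each $T_i$ preserves $\lambda$ and permutes the cylinders of each length. The first coordinate it changes is $|i|$. The union of $\R$ with the diagonal is closed. We write $T_is$ for the image of a measure $s$.

\paragraph{Part (i).}
If $\lambda(C)>0$, approximation by cylinders gives $\lambda(C\cap T_n^{-1}C)>0$ for large $n$. One of the two orientations then yields a nonzero regular plan on $C\times C$. So every cut has $\lambda(A\setminus B)=0$, and Lemma~\ref{lem:cut} applies. An exact plan would have $x=y$ a.e., by the induction on coordinates used for Theorem~\ref{thm:complexity}(a). This is impossible.

\paragraph{Spreading a singular defect.}
For (ii), let $(a,b)$ be a Hall pair, and take weakly convergent subplans $\sigma_j$ with $|\sigma_j|\to|a|$. The limit is the sum of a plan on $\R$ and a measure on the diagonal, with marginals $(m,m)$, say. Suppose that $m$ has a nonzero $\lambda$-singular part $\mu$. By scaling, assume $|\mu|=1$.

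Let $0\ne\mu'\le\mu$ and $N\ge1$. Choose a set $C$ with $\mu'(C)>0$ that lies inside one cylinder of length $N$ and on which $a+b\ll\mu'$. Since $\lim_j\sigma_j(C\times C)\ge m(C)>0$, some $\sigma_j$ charges the graph of some $T_i$ inside $C\times C$. Necessarily $|i|>N$. Trim this part of $\sigma_j$ to a subplan for $(\mu'/2,\mu'/2)$, and reverse it if $i<0$. We obtain $n>N$ and a measure $s\neq0$ with $s+T_ns\le\mu'$.

By exhaustion, for every $N$ we can write $\mu=\sum_{n>N}(s_n+T_ns_n)$. Retain finitely many terms, of total mass greater than $9/10$. Do this five times with disjoint ranges of $n$, and average. This produces measures $s_i$, $0<|i|\le d$, with
\begin{equation}\label{eq:spread}
 s_{-i}=T_is_i,\qquad \sum_is_i\le\mu,\qquad s_i\le\mu/5,\qquad\sum_i|s_i|>\frac9{10}.
\end{equation}
We show that \eqref{eq:spread} is incompatible with $\mu\perp\lambda$.

\paragraph{A lower bound for a quadratic form.}
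Let $[x]_k$ be the cylinder of length $k$ containing $x$. Put
\[
 w_{i,k}(x):=\frac{s_i([x]_k)}{\sqrt{\mu([x]_k)\,\mu([T_ix]_k)}},\qquad
 \varphi_k(x):=\sqrt{\frac{\mu([x]_k)}{\lambda([x]_k)}},\qquad
 W_jf:=\sum_iw_{i,j}\cdot(f\circ T_i),
\]
with $0/0:=0$. We have $0\le w_{i,j}\le1/5$ and $w_{-i,j}\circ T_i=w_{i,j}$, so $W_j$ is self-adjoint on $L^2(\lambda)$. For $k\ge j$, summing over cylinders of length $k$ gives
\[
 \langle W_j\varphi_k,\varphi_k\rangle\ge\sum_i\int\frac{w_{i,j}}{w_{i,k}}\,ds_i .
\]
By martingale convergence, $w_{i,k}(x)^2$ tends to the positive limit $\frac{ds_i}{d\mu}(x)\frac{ds_{-i}}{d\mu}(T_ix)$ for $s_i$-a.e.\ $x$. Two applications of Fatou's lemma yield
\begin{equation}\label{eq:lower}
 \liminf_{j\to\infty}\,\liminf_{k\to\infty}\,\langle W_j\varphi_k,\varphi_k\rangle\ge\sum_i|s_i|>\frac9{10}.
\end{equation}

\paragraph{An upper bound.}
Fix $j$. The space $L^2(\lambda)$ is the orthogonal sum of the constants and the spaces
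\[
 \mathcal H_k:=\ell^2(V_1\times\dots\times V_{k-1})\otimes\ell^2_0(V_k).
\]
For $k>\max(j,d)$, the space $\mathcal H_k$ is invariant under $W_j$. The restriction has the form in Fact~\ref{fact:BC}, with $M_nf=w_{n,j}\cdot(f\circ T_n)$ for $n\le d$ and $M_n=0$ otherwise.

The corresponding free operator is a weighted adjacency operator on $V_1\times\dots\times V_{k-1}\times\mathbb F_k$. Its graph covers the Cayley tree of $\mathbb F_k$, so it is a forest. Give a vertex $v=(u,g)$ the mass $\mu_v:=\mu([u]_j)$, and give its edge $e$ with label $i$ the mass $s_e:=s_i([u]_j)$. The weight of $e=vv'$ is $s_e/\sqrt{\mu_v\mu_{v'}}$. By \eqref{eq:spread}, $\sum_{e\ni v}s_e\le\mu_v$, and $s_e\le\mu_v/5$ for $e\ni v$. Discard the edges of mass zero, root each component, and write each edge with child $v$ and parent $v'$. Then
\[
 \sum_e\frac{2s_e|f(v)f(v')|}{\sqrt{\mu_v\mu_{v'}}}
 \le\sum_es_e\Bigl(\frac{\sqrt5\,|f(v)|^2}{\mu_v}+\frac{|f(v')|^2}{\sqrt5\,\mu_{v'}}\Bigr)
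 \le\frac2{\sqrt5}\|f\|^2,
\]
because each vertex is the child on at most one edge. Thus $\|W_j|_{\mathcal H_k}\|\le2/\sqrt5+1/k$.

Since $\mu\perp\lambda$, the unit vectors $\varphi_k$ tend to zero $\lambda$-a.e., and hence weakly. Their projections onto any fixed finite-dimensional space therefore tend to zero. It follows that
\[
 \limsup_{k\to\infty}\,\langle W_j\varphi_k,\varphi_k\rangle\le\frac2{\sqrt5}<\frac9{10}
\]
for every $j$. This contradicts \eqref{eq:lower}, so $m\ll\lambda$.
\end{proof}

\subsection{Arbitrary side measures}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(b)]
By Proposition~\ref{prop:strassen}, the set in question consists of those $\alpha$ for which $\E_\alpha$ has the Strassen property. Being a Hall pair and being exact are analytic conditions on $(\alpha,a,b)$. Hence the set is $\mathbf\Pi^1_2$. For the converse, take $X,\lambda,\R$ from Lemma~\ref{lem:rigid}.

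\paragraph{Repairing $\R$.}
Let $\psi:X\to\mathbb T=\mathbb R/\mathbb Z$ be a Borel isomorphism sending $\lambda$ to Haar measure. By Mycielski's theorem~\cite[19.1]{Kec}, there are a Cantor set $K\subseteq\mathbb T$ and a point $\xi\notin K$ such that $K\cup\{\xi\}$ is linearly independent over $\mathbb Z$. For Borel $C\subseteq K$, set
\[
 G_C:=\Bigl\{n\xi+\sum_{j=1}^kn_jc_j:\ k\ge1,\ n,n_j\in\mathbb Z,\ c_j\in C,\ \sum_jn_j=1\Bigr\},
\]
and $\F_C:=\{(x,y):\psi(y)-\psi(x)\in G_C\}$. Reduced representations of elements of $G_C$ are unique. By the Lusin--Souslin theorem, $\F_C$ is therefore Borel, jointly in the parameter when $C$ ranges over a Borel family. Since $G_C-G_C+G_C\subseteq G_C$, it is difunctional and has the Strassen property.

We claim that $\R\cup\F_C$ has the Strassen property if and only if $C\neq\emptyset$. If $C=\emptyset$, then $\F_C=\emptyset$, and Lemma~\ref{lem:rigid}(i) applies. Suppose that $c\in C$. Then $G_C\supseteq c+\mathbb Z\xi$. By ergodicity of the rotation by $\xi$, every cut $(A,B)$ of $\F_C$ for the side measures $(\lambda,\lambda)$ has $\lambda(A)=0$ or $\lambda(B^c)=0$. By Lemma~\ref{lem:cut}, $(m,m)$ is a Hall pair for $\F_C$ whenever $m\ll\lambda$. Lemmas~\ref{lem:operations}(ii) and~\ref{lem:rigid}(ii) now express any Hall pair for $\R\cup\F_C$ as an exact pair for $\R$ plus a Hall pair for $\F_C$. The latter is exact, which proves the claim.

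\paragraph{The reduction.}
Every $\mathbf\Pi^1_2$ subset of $2^\N$ has the form
\[
 \{\alpha:\ C_{\alpha,z}\ne\emptyset\text{ for all }z\in2^\N\}
\]
for some Borel $C\subseteq2^\N\times2^\N\times K$. Let $\E_\alpha$ be the sum over $z$ of the relations $\R\cup\F_{C_{\alpha,z}}$. This is a Borel family of relations on $2^\N\times X$, a space Borel isomorphic to $Z$. By the claim and Lemma~\ref{lem:operations}(iii), $\E_\alpha$ has the Strassen property exactly when $\alpha$ lies in the given set.
\end{proof}

\end{document}
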